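\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pleijel's theorem in dimension three]{Pleijel's theorem for all smooth sub-Laplacians\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Pleijel's nodal domain theorem for every H\"ormander sub-Laplacian on a closed three-dimensional manifold. The vector fields are only assumed to be smooth. Their step and their singular set are arbitrary, and no Weyl formula is used. The Pleijel constant depends only on the number of vector fields and on the step, and it necessarily tends to one as the step grows.

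In the first part we reduce the theorem to an inequality on homogeneous spaces of nilpotent groups. In the second part we prove this inequality by a quantitative unique continuation argument for linear combinations of functions with disjoint supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Short summary}~\\
Let $\nu_k$ be the largest number of nodal domains of an eigenfunction belonging to the $k$-th eigenvalue $\lambda_k$. For the Laplacian, Courant's theorem gives $\nu_k\le k$. Pleijel \cite{Pl} and B\'erard and Meyer \cite{BM} showed that in dimension at least two
\begin{equation}\label{eq:pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}<1 .
\end{equation}
Frank and Helffer \cite{FH1} raised the question of whether \eqref{eq:pleijel} holds for sub-Laplacians, and studied it for equiregular structures. We answer it completely for closed manifolds of dimension three.

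\subsection{The H\"ormander operator}~\\
Let $M$ be a closed connected manifold with a smooth positive density $\mu$. Let $X_1,\dots,X_p$ be real $C^\infty$ vector fields which, together with their brackets of length at most $r$, span every tangent space. We consider $-\Delta=\sum_jX_j^\star X_j$, whose quadratic form is
$$
Q[f]=\int_M|Xf|^2\,d\mu,\qquad |Xf|^2=\sum_{j=1}^p|X_jf|^2 .
$$
The structure is called equiregular if, for each $j$, the span of the brackets of length at most $j$ has constant dimension. We do not assume this.

\subsection{Earlier results}~\\
Eswarathasan and Letrouit \cite{EL} proved that $\nu_k\le k+{\rm mult}(\lambda_k)-1$. In the equiregular case, Frank and Helffer \cite{FH1} bounded the left side of \eqref{eq:pleijel} in terms of the Faber--Krahn and Weyl constants of the tangent groups. They verified \eqref{eq:pleijel} for all but four of the groups $\HH_n\times\R^k$, and Qiu \cite{Qiu} treated most groups of Heisenberg type. The group $\HH_1$ was reduced in \cite{FH1} to Pansu's isoperimetric conjecture, of which Chen, Kao and Lien \cite{CKL} have recently given a proof. We do not use that result.

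In dimension three, an equiregular structure is either Riemannian or contact. For other structures the tangent groups at regular points need not govern the spectrum, since the Weyl measure may be concentrated on the singular set \cite{CHT}. The only singular results known to us are those of \cite{FH2} on Baouendi--Grushin and related operators. They require a degeneracy weak enough to prevent this concentration.

\subsection{A Pleijel bound without equiregularity}~\\
Let $S^1_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|f\|_{S^1}^2=Q[f]+\|f\|^2$. A real function $u\ne0$ has \emph{level $\lambda$} if $Q[u]\le\lambda\|u\|^2$. A \emph{packing of level $\lambda$ in $\Omega$} is a family of functions $u_i\in S^1_0(\Omega)$ of level $\lambda$ with $u_iu_j=0$ a.e.\ for $i\ne j$. We write $\PP(\Omega,\lambda)$ for the largest cardinality of such a family, and $N(\Omega,\lambda)$ for the number of Dirichlet eigenvalues strictly below $\lambda$.

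\begin{theorem}\label{main}
For all $p$ and $r$ there is a $\gamma=\gamma(p,r)<1$ with the following property. If $\dim M=3$, then
\begin{equation}\label{eq:main}
\PP(M,\lambda)\le\gamma\,N(M,\lambda)\qquad\text{for all sufficiently large }\lambda .
\end{equation}
In particular, $\limsup_{k\to\infty}\nu_k/k\le\gamma$.
\end{theorem}

The last assertion follows from the first. Indeed, the restrictions of an eigenfunction to its nodal domains form a packing of level $\lambda_k$ by \cite[Theorem~2.2]{FH1}, and $N(M,\lambda_k)<k$. Thus only finitely many eigenvalues are Courant sharp. Inequality \eqref{eq:main} also applies to partitions that are not nodal, such as spectral minimal partitions.

The dependence on the step cannot be removed.

\begin{proposition}\label{example}
For every $\epsilon>0$ there are three vector fields on $\mathbb T^3$ which satisfy H\"ormander's condition, are linearly independent outside a circle, and for which $\limsup_{k\to\infty}\nu_k/k>1-\epsilon$.
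\end{proposition}

In these examples the tangent group at every regular point is $\R^3$. So the formula of \cite{FH1} does not extend to the singular case, and a different argument is needed.

We do not settle the question in higher dimensions. The proof uses that the three-dimensional nilpotent groups are explicit, and that their sub-Laplacians are analytic hypoelliptic. The second property already fails on $\HH_1\times\R$ \cite{BG}.

\subsection{Strategy of the proof}~\\
We rescale so that $\lambda=1$. Courant's argument uses that the form $q=Q-\|\cdot\|^2$ is nonpositive on the span of a packing. We construct a larger space on which $q$ is negative. This point of view is related to the description of the nodal deficiency as a Morse index \cite{BKS,CJM}.

Within distance $2R$ of every point we find a tube of width comparable to $R$ in which the geometry is locally close to that of a group. Packings are inefficient there. We would like to replace the members of the packing that live in these tubes by a greater number of Dirichlet eigenfunctions.

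The difficulty is that the remaining members have tails in the tubes. Cutting off the tails raises the energy slightly, and we have no bound on the number of eigenvalues just above $1$ that is good enough to afford this. We keep the tails instead. Our main estimate, Proposition~\ref{rigidity}, says that after few members are discarded, every linear combination $w$ of the others is bounded in the tubes by $(-\Delta-1)w$. The latter also measures how much $q[w]$ can be lowered by perturbing $w$, and this gain pays for the tails.

\subsection{Organization}~\\
Part~1 collects general facts and reduces Theorem~\ref{main} to Theorem~\ref{model}, which concerns model spaces. In Part~2, Section~\ref{s:groups} treats the groups and Section~\ref{s:tubes} constructs the tubes. Section~\ref{s:rigidity} proves the main estimate, and Section~\ref{s:end} proves Theorem~\ref{model}. The example is in Section~\ref{s:example}.

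\part{Reduction to homogeneous spaces}

\section{Preliminaries}

We denote by $d$ the Carnot--Carath\'eodory distance, by $B(x,t)$ its balls and by $\Omega_t$ the open $t$-neighborhood of a set $\Omega$. We use the following standard facts; see \cite[Section~2]{FH1} and \cite{GN,Ho2,NSW}.
\begin{itemize}
\item If $f\in S^1$, then $Xf=0$ a.e.\ on $\{f=0\}$. So the members of a packing are orthogonal both in $L^2$ and for $Q$.
\item A function in $S^1$ with compact support in $\Omega$ lies in $S^1_0(\Omega)$. A $d$-Lipschitz function satisfies $|X\chi|\le{\rm Lip}\,\chi$.
\item Balls in $M$ satisfy a doubling condition.
\item For $\chi\in C_c^\infty$ one has the subelliptic estimate $\|\chi f\|_{H^\epsilon}\le C\|f\|_{S^1}$.
\end{itemize}
The subelliptic estimate, and the comparison of $d$ with the Euclidean distance, are uniform over families of H\"ormander systems that are compact in $C^\infty_{\rm loc}$.

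\begin{lemma}\label{localize}
Let $u$ have level $\lambda$ and let $\ell>0$. There is a Lipschitz function $\chi$, supported in a ball of radius $\ell$, such that $\chi u$ has level $\lambda+C\ell^{-2}$. Here $C$ depends only on the doubling constant.
\end{lemma}

\begin{proof}
Take such functions $\chi_i$ with $\sum\chi_i^2=1$ and $\sum|X\chi_i|^2\le C\ell^{-2}$, and use $\sum Q[\chi_iu]=Q[u]+\sum\|uX\chi_i\|^2$.
\end{proof}

\begin{lemma}\label{semicont}
Suppose that vector fields and measures $(X^n,\mu^n)$ converge in $C^\infty_{\rm loc}(U)$ to a H\"ormander system. If $\Omega\Subset\Omega'\Subset U$, then for large $n$
$$
\PP_n(\Omega,\lambda)\le\PP(\Omega',\lambda)<\infty,\qquad N_n(\Omega,\lambda)\ge N(\Omega,\lambda).
$$
Moreover, $d_n\to d$ uniformly on $B(x,t)^2$ if $B(x,4t)\Subset U$.
\end{lemma}

\begin{proof}
By the subelliptic estimate, normalized functions of level $\lambda$ in $\Omega$ are precompact in $L^2$. Their limits have level $\lambda$ by weak lower semicontinuity, and the relations $u_iu_j=0$ persist. This gives the first inequality. For the second, use a space of trial functions in $C_c^\infty(\Omega)$. The last assertion follows from the continuous dependence of horizontal curves on the vector fields and on weakly convergent controls, together with the uniform comparison of distances.
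\end{proof}

\section{The nilpotent approximation}

\subsection{Models}\label{ss:models}~\\
Let $\mathbb G$ be the free nilpotent group of step $r$ with $p$ generators. Let $\mathfrak g$ be its Lie algebra, with a fixed scalar product, and let $\delta_R$ be its dilations. A \emph{model} is a space $Y=H\backslash\mathbb G$, where $H$ is a connected subgroup of codimension three. It carries an invariant measure $\mu$ and the vector fields $X_j$ induced by the generators. The use of such spaces goes back to \cite{RS,HN}. For their role as blow-up limits with a moving base point, see \cite{Mo}.

For each model we fix subalgebras $\mathfrak h\subset\mathfrak h'\subset\mathfrak h''\subset\mathfrak g$, each of codimension one in the next and hence an ideal in it. We call $Y'=H'\backslash\mathbb G$ the \emph{base}. We write $\pi:Y\to Y'$ for the projection and $B'$ for balls in $Y'$.

Let $o=Hg$ and $R>0$. Apply $\delta_{1/R}{\rm Ad}_{g^{-1}}$ to this flag, and let $E_3,E_2,E_1$ be unit vectors in the three successive orthogonal complements of the new flag. The map
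$$
x\mapsto o\cdot\delta_R\big(e^{x_3E_3}e^{x_2E_2}e^{x_1E_1}\big)
$$
is a diffeomorphism from $\R^3$ to $Y$, which we call the \emph{chart at $(o,R)$}. In it the action of $\mathbb G$ is polynomial and $\mu$ is a multiple of Lebesgue measure \cite[Section~1.2]{CG}. The pair $x'=(x_1,x_2)$ is a chart of $Y'$. Translation in $x_3$ commutes with the action on $Y$, and translation in $x_2$ commutes with the action on $Y'$. Therefore
\begin{equation}\label{eq:triangular}
RX_j=a_j\partial_1+b_j(x_1)\partial_2+c_j(x_1,x_2)\partial_3 ,
\end{equation}
with constants $a_j$ and polynomials $b_j,c_j$ of bounded degree.

The set of flags is compact. Hence the systems \eqref{eq:triangular} form a compact set $\KK$ of H\"ormander systems, depending only on $p$ and $r$. In particular, for fixed $t$ we have
\begin{gather*}
\{|x|<c_t\}\subset B(o,tR)\subset\{|x|<C_t\},\\
B(o,c_tR)\subset\{|x|<t\}\subset B(o,C_tR),
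\end{gather*}
and likewise in $Y'$. So all models and their bases are uniformly doubling.

The following theorem is proved in Part~2.

\begin{theorem}\label{model}
There are $\gamma_1<1$ and $\delta,\ell_1>0$, depending only on $p$ and $r$, such that for every bounded open subset $\Omega$ of a model
$$
\PP(\Omega,1+\delta)\le\gamma_1\,N(\Omega_{\ell_1},1).
$$
\end{theorem}

\subsection{Blow-up}

\begin{lemma}\label{blowup}
Let $\dim M=3$, $x_n\in M$, $h_n\to0$ and $\ell>0$. Along a subsequence there are a model $Y$, a point $o\in Y$ and embeddings $\Phi_n:B(o,\ell)\to M$ with $\Phi_n(o)=x_n$ and the following property. The fields $\Phi_n^*(h_nX_j)$ and suitable multiples of $\Phi_n^*\mu$ converge in $C^\infty_{\rm loc}$ to the fields and the measure of $Y$.
\end{lemma}

\begin{proof}
We use the scaling maps of Nagel, Stein and Wainger \cite{NSW}; see also \cite[Sections~6--7]{SS}. For $x\in M$ and small $\varrho$ there is an embedding of the Euclidean unit ball into $M$, sending $0$ to $x$, for which the following hold uniformly in $x$ and $\varrho$. The pull-backs of the brackets of length at most $r$ of the $\varrho X_j$ are bounded in every $C^k$, and three of them have determinant bounded below. A multiple of the pull-back of $\mu$ has a density that is bounded below and bounded in every $C^k$.

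Let $\varrho_n\to0$ and pass to a convergent subsequence. A bracket of length $r+1$ of the $\varrho X_j$ is a combination of shorter ones with coefficients $O(\varrho)$, and ${\rm div}_\mu(\varrho X_j)=O(\varrho)$. So the limit is a transitive, measure preserving infinitesimal action of $\mathfrak g$. Let $\mathfrak h$ be the isotropy algebra of $0$. Composing the flows of $E_3,E_2,E_1$ identifies this action near $0$ with the one on $H\backslash\mathbb G$. By the above bounds and the inverse function theorem, the identification holds on a ball $B(o,c)$, where $c$ does not depend on the sequence. Now take $\varrho_n=\ell h_n/c$ and dilate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}~\\
Put $h=\lambda^{-1/2}$ and replace $X_j$ by $hX_j$, so that the energy becomes $1$. The doubling constant is unchanged.

\medskip
\noindent{\bf Step 1: A local inequality.}
Fix $D>0$. We claim that, for small $h$, all open sets $\Omega\subset M$ of diameter at most $D$ satisfy
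\begin{equation}\label{eq:local}
\PP(\Omega,1+\delta)\le\gamma_1N(\Omega_{\ell_1+1},1).
\end{equation}
Suppose that $\Omega^n$ are counterexamples with $h_n\to0$. Apply Lemma~\ref{blowup} at points of $\Omega^n$, with $\ell$ much larger than $D+\ell_1+1$. We may assume that the closures of the $\Omega^n$ converge to a compact set $K\subset Y$. For large $n$, Lemma~\ref{semicont} and Theorem~\ref{model} give
$$
\PP_n(\Omega^n,1+\delta)\le\PP(K_{1/2},1+\delta)\le\gamma_1N(K_{\ell_1+1/2},1)\le\gamma_1N_n(\Omega^n_{\ell_1+1},1),
$$
a contradiction.

\medskip
\noindent{\bf Step 2: Summation.}
Take a packing of level $1$ with $\nu$ members. By Lemma~\ref{localize} we obtain a packing of level $1+\delta$ whose members are supported in balls $B(x_i,\ell_0)$, with $\ell_0$ independent of $h$. Let $\ell_2=\ell_0+\ell_1+1$ and $\ell_3>\ell_2$.

We use a standard random partition. Enumerate a maximal $\ell_3$-separated set $(z_j)$, choose $t\in[\ell_3,2\ell_3]$ uniformly, and form the cells $B(z_j,t)\setminus\bigcup_{k<j}B(z_k,t)$. The ball $B(x_i,\ell_2)$ lies in a single cell unless $|d(x_i,z_j)-t|\le\ell_2$ for some $j$. By doubling, this event has probability at most $C\ell_2/\ell_3$. So for some $t$, at least $(1-C\ell_2/\ell_3)\nu$ of these balls lie in a single cell.

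For each cell, apply \eqref{eq:local} to the union $\Omega$ of the corresponding balls $B(x_i,\ell_0)$. The sets $\Omega_{\ell_1+1}$ are disjoint. Hence $(1-C\ell_2/\ell_3)\nu\le\gamma_1N(M,1)$ for small $h$. With $\ell_3$ large, this proves \eqref{eq:main} for $\gamma=(1+\gamma_1)/2$. \qed

\part{Pleijel's bound on the models}

\section{The three-dimensional groups}\label{s:groups}

\subsection{Spectral density}~\\
For $\alpha,\beta\ge0$, not both zero, let $\HH(\alpha,\beta)$ be $\R^3$ with Lebesgue measure and the fields
$$
X_1=\partial_1,\qquad X_2=\partial_2+\alpha y_1\partial_3,\qquad X_3=\beta\partial_3 .
$$
This family consists of Euclidean space and the Heisenberg group with its sub-Riemannian and its Riemannian left-invariant metrics. As in \cite{FH1}, a Fourier transform in $y_3$ leads to Landau Hamiltonians. For $\alpha>0$ it shows that the spectral function on the diagonal equals
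$$
\WW(\lambda)=\frac{\alpha}{4\pi^2}\sum_{l\ge0}\tau_l^2,\qquad\text{where }\ \tau_l>0,\quad(2l+1)\alpha\tau_l+\beta^2\tau_l^2=\lambda .
$$
For $\alpha=0$ it equals the limiting value $\lambda^{3/2}/(6\pi^2\beta)$. The function $\WW$ is positive and continuous in $(\alpha,\beta,\lambda)$. If $\max(\alpha,\beta)=1$ and $\lambda\ge1$, then $\WW(\lambda)\le C\lambda^2$.

\subsection{A Faber--Krahn inequality at every energy}~\\
Let $j_{0,1}=2.4048\ldots$ be the first zero of the Bessel function $J_0$.

\begin{proposition}\label{fk}
If $u$ has level $\lambda$ on $\HH(\alpha,\beta)$, then
$$
\gamma_0\,\WW(\lambda)\,|\{u\ne0\}|\ge1,\qquad\text{where}\quad\gamma_0=\frac{512}{9\pi^2j_{0,1}^2}=0.9966\ldots
$$
\end{proposition}

\begin{proof}
By scaling the variables and the parameters we may assume that $\lambda=1$. Let $\|u\|=1$ and $V=|\{u\ne0\}|<\infty$. Put
$$
E=\|X_1u\|^2+\|X_2u\|^2,\qquad t=\big\||D_3|^{1/2}u\big\|^2 .
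$$
The lowest Landau level and the inequality $t\le\|\partial_3u\|$ give
\begin{equation}\label{eq:Et}
\alpha t\le E\le1-\beta^2t^2 .
\end{equation}

\noindent{\bf Step 1: Symmetrization.}
Let $u^*$ be the symmetric decreasing rearrangement of $|u|$ in $y_3$. The flows of $X_1$ and $X_2$ map vertical lines to vertical lines by translations. Rearrangement is a contraction in $L^2(\R)$, so
$$
\|u^*(\cdot+se_j)-u^*\|\le\|u\circ e^{sX_j}-u\|\le|s|\,\|X_ju\|,\qquad j=1,2 .
$$
Thus $\|\partial_1u^*\|^2+\|\partial_2u^*\|^2\le E$. Let $g(y_3)=\|u^*(\cdot,y_3)\|_{L^2(\R^2)}$. The planar Faber--Krahn inequality on each slice and the Schwarz inequality give
$$
\pi j_{0,1}^2\,\|g\|_{L^1}^2\le VE .
$$
Moreover, $\||D|^{1/2}g\|^2\le t$. This follows from the double integral formula for this seminorm and from its decrease under rearrangement \cite[Sections~7.12 and~7.17]{LiLo}.

\medskip
\noindent{\bf Step 2: A Nash inequality.}
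For $T>0$ we have $|\tau|\ge\frac34T-(\frac34T-|\tau|)\mathbf 1_{|\tau|\le T}$. The last multiplier has the convolution kernel
$$
\frac{T^2}{\pi}\Big(\frac{1-\cos s}{s^2}-\frac{\sin s}{4s}\Big)\le\frac{T^2}{4\pi},\qquad s=Ty_3 .
$$
The inequality says that $s^2+s\sin s+4\cos s\ge4$. It follows by integrating $s(2+\cos s)\ge3\sin s$ for $s\ge0$, which holds because $s-3\sin s/(2+\cos s)$ has derivative $(1-\cos s)^2/(2+\cos s)^2$.

Since $g\ge0$, we get $t\ge\frac34T-\frac{T^2}{4\pi}\|g\|_{L^1}^2$. Optimizing in $T$ gives $t\|g\|_{L^1}^2\ge9\pi/16$. Therefore
$$
V\ge\frac{9\pi^2j_{0,1}^2}{16\,Et},
$$
and it remains to show that $Et\le32\,\WW(1)$.

\medskip
\noindent{\bf Step 3: Comparison with the spectral density.}
By \eqref{eq:Et} we have $t\le\tau_0$ and $Et\le t(1-\beta^2t^2)$. The last expression increases as long as $\beta t\le1/\sqrt3$. Let $s=\beta\tau_0$.

If $s\le1/\sqrt3$, then $Et\le\alpha\tau_0^2$. Since $\tau_l\ge\tau_0/(2l+1)$, we have $\WW(1)\ge\alpha\tau_0^2/32$, as required.

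If $s>1/\sqrt3$, we use $Et\le2/(3\sqrt3\beta)$. Let $\kappa=\alpha/\beta$, and let $\phi(x)$ be the positive root of $\phi^2+x\phi=1$. The function $\phi^2$ is convex and $\phi(\kappa)=s$. The trapezoidal rule gives
\begin{align*}
4\pi^2\beta\,\WW(1)=\kappa\sum_{l\ge0}\phi\big((2l+1)\kappa\big)^2
&\ge\frac\kappa2s^2+\frac12\int_\kappa^\infty\phi^2\,dx\\
&=s-\frac{s^3}3\ge\frac8{9\sqrt3}.
\end{align*}
The bound persists for $\alpha=0$. Hence $Et\le3\pi^2\WW(1)<32\,\WW(1)$.
\end{proof}

\subsection{Packings in large balls}

\begin{lemma}\label{gaingroup}
Let $(\alpha,\beta)$ range over a compact set not containing the origin, and write $B_t=B(0,t)$. There are $c_0>0$ and $\delta_0\in(0,\frac12)$ with the following property. For every $\ell'\ge1$ there is an $\ell$ such that, for each $(\alpha,\beta)$ and some $t\in[\ell/2,\ell-\ell']$,
$$
N(B_{t-1},1-\delta_0)-\PP(B_{t+\ell'+1},1+\delta_0)\ge c_0|B_{\ell+1}| .
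$$
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that $\WW(1-2\delta_0)-\gamma_0\WW(1+\delta_0)\ge c>0$ uniformly. Let $F=B_{t-1}$ and $\lambda\le1$. We have the Berezin-type bounds
$$
|F|\int_0^\lambda\WW-C|F\setminus B_{t-2}|\le\Tr(\lambda+\Delta_F)_+\le|F|\int_0^\lambda\WW .
$$
The upper bound follows from Jensen's inequality. For the lower bound, use the trial operator $\chi\mathbf 1(-\Delta<\lambda)\chi$, where $0\le\chi\le1$ is supported in $F$, equals $1$ on $B_{t-2}$ and satisfies $|X\chi|\le2$. Taking a difference quotient in $\lambda$ gives
$$
N(F,1-\delta_0)\ge\WW(1-2\delta_0)|F|-C\delta_0^{-1}|F\setminus B_{t-2}| .
$$
On the other hand, Proposition~\ref{fk} gives $\PP(B_{t+\ell'+1},1+\delta_0)\le\gamma_0\WW(1+\delta_0)|B_{t+\ell'+1}|$. For large $\ell$, the pigeonhole principle provides a $t$ with $|B_{t+\ell'+1}\setminus B_{t-2}|\le C(\ell'/\ell)|B_{\ell+1}|$. The assertion follows by doubling.
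\end{proof}

\section{Regular tubes}\label{s:tubes}

From now on $Y$ is a model and $R\ge2$ is a large parameter. Unless stated otherwise, constants depend only on $p$ and $r$. Fix a maximal $R$-separated set in the base $Y'$. For each of its points $o'$, choose $o\in\pi^{-1}(o')$ and use the chart at $(o,R)$.

\subsection{A normal form}

\begin{lemma}\label{tube}
There is a $\rho>0$ such that $\pi^{-1}(B'(o',R/2))$ contains a tube
$$
T=\{y=(y',y_3):\ |y'|_\infty<\rho R,\ y_3\in\R\}
$$
in whose coordinates
\begin{equation}\label{eq:normal}
|Xf|^2=\mathsf g\big[(\partial_1f,\ \partial_2f+\alpha y_1\partial_3f)\big]+\beta^2\mathsf v\,|\partial_3f|^2,\qquad d\mu=\mu_T\,\mathsf m\,dy .
\end{equation}
Here $\alpha,\beta\ge0$ and $\mu_T>0$ are constants, and $\max(\alpha,\beta)=1$. The quadratic form $\mathsf g$ and the scalars $\mathsf v,\mathsf m$ are functions of $y'/R$. They are uniformly positive, and they extend holomorphically, with a uniform bound, to the polydisc of radius $2\rho$. The map $x'\mapsto y'/R$ is uniformly bi-Lipschitz.
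\end{lemma}

\begin{proof}
Let $g$ be the matrix of the form $\sum(RX_jf)^2$ in the chart. Let $g'$ be its upper left $2\times2$ block and $D=\det g'$. By \eqref{eq:triangular}, $g_{11}$ is a positive constant and $g'$ depends only on $x_1$. The polynomial $D$ is not zero, since otherwise the projections of the $X_j$ to $Y'$ would all be proportional. Where $D\ne0$, completing the square gives
$$
\sum(RX_jf)^2=g'[\nabla'f+a\,\partial_3f]+v\,(\partial_3f)^2,
$$
with $a=(g')^{-1}(g_{13},g_{23})$ and $v=\det g/D$. Let $b=\partial_1a_2-\partial_2a_1$. The polynomials $D^2b$ and $Dv$ are not both zero, since otherwise the $X_j$ would be tangent to a foliation on an open set. By compactness of $\KK$, we have $\|D\|\ge c$ and $\|D^2b\|+\|Dv\|\ge c$, in any fixed norm on polynomials.

On a fixed disc, the maximum of a product of at most three polynomials of bounded degree is comparable to the product of their norms. So any fixed small disc about $0$ contains a point $x_*$ at which each of $D$, $D^2b$ and $Dv$ is comparable to its norm. Consequently
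$$
|D|\ge c,\qquad b=b_*\tilde b,\qquad v=v_*\tilde v
$$
on a complex neighborhood of $x_*$ of fixed size. Here $b_*$ and $v_*$ are constants, not both zero, and $\tilde b,\tilde v$ are holomorphic with values in $\{|z-1|\le\frac12\}$. If $b$ or $v$ vanishes identically, we take the corresponding factor to be $1$.

Put $\eta_1=\int_{x_{*1}}^{x_1}\tilde b(s,x_2)\,ds$ and $\eta_2=x_2-x_{*2}$. Then $a=b_*\eta_1\,d\eta_2+d\theta$ as a one-form, for some function $\theta$. The required coordinates are
$$
y'=R\eta,\qquad y_3=\pm\frac{x_3-\theta}{\zeta},\qquad\zeta=\max\Big(\frac{|b_*|}{R^2},\frac{\sqrt{v_*}}R\Big),
$$
with $\alpha=|b_*|/(R^2\zeta)$ and $\beta=\sqrt{v_*}/(R\zeta)$.
\end{proof}

The tubes belonging to different points $o'$ are disjoint. We can \emph{recenter} the coordinates at any $y^0\in T$ by
$$
y\mapsto\big(y'-y^{0\prime},\ y_3-y_3^0-\alpha y_1^0(y_2-y_2^0)\big).
$$
This preserves the form of \eqref{eq:normal}.

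\begin{lemma}\label{gain}
There are $c_0>0$ and $\delta_0\in(0,\frac12)$ with the following property. For every $\ell'\ge1$ there are $\ell$ and $R_0$ such that, if $R\ge R_0$ and $z\in T$ satisfies $|z'|_\infty<\rho R/2$, there are balls
$$
F=B(z,t),\qquad F'=B(z,t+\ell')\subset B(z,\ell)
$$
with
$$
N(F,1-\delta_0)-\PP(F',1+\delta_0)\ge c_0\,\mu(B(z,\ell))/\mu_T .
$$
\end{lemma}

\begin{proof}
Recenter at $z$, and write \eqref{eq:normal} as a sum of three squares using the Cholesky factorization of $\mathsf g$. Along any sequence with $R\to\infty$, a subsequence converges in $C^\infty_{\rm loc}(\R^3)$ to a system with constant $\mathsf g,\mathsf v,\mathsf m$. A linear change of $y'$ and a change of gauge identify the limit with $\HH(\alpha\sqrt{\det\mathsf g},\beta\sqrt{\mathsf v})$. The measure is multiplied by a constant that is bounded above and below. The assertion now follows by contradiction from Lemmas~\ref{gaingroup} and~\ref{semicont}.
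\end{proof}

\section{The main estimate}\label{s:rigidity}

\subsection{Statement}~\\
Let $A=-\Delta-1$, and let $q$ be the corresponding bilinear form on $S^1(Y)$. We measure how far $w$ is from solving $Aw=0$ by
$$
\sigma(w)=\sup\{|q(w,\phi)|:\ \|\phi\|_{S^1}\le1\}.
$$
Let $L\ge1$ be a further parameter and $J=\lfloor\rho R/(3L)\rfloor$. We take $R$ so large that $JL\ge\rho R/4$. For $0\le j\le J$, let $\mathcal T_j$ be the union over all tubes of the sets $\{|y'|_\infty<(J+j)L\}$.

In each tube, tile $\{|y'|_\infty<2JL\}$ by squares $\square$ of side $L$. In coordinates recentered at the center of $\square$, cut the column $\square\times\R$ into \emph{cubes} $\square\times[nL,(n+1)L]$, $n\in\mathbb Z$. Given a packing $(u_i)$ in a bounded open set $\Omega$, we \emph{select}, for each cube $K$ meeting $\Omega$, one index $i$ that maximizes $|K\cap\{u_i\ne0\}|$.

\begin{proposition}\label{rigidity}
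For every $L\ge1$ there are $C_1(L)$ and $R_0(L)$ such that the following holds for $R\ge R_0(L)$. Every linear combination $w$ of the unselected members of a packing satisfies
$$
\|w\|_{L^2(\mathcal T_0)}\le C_1(L)\,\sigma(w),\qquad\|w\|_{L^2(Y)}\le C_2(L,R)\,\sigma(w).
$$
\end{proposition}

It is essential that $C_1$ does not depend on $R$. In the next two subsections we work in one column, in recentered coordinates, and normalize $\mu_T=1$. Constants there may depend on $L$.

\subsection{Approximation by analytic functions}~\\
We need a form of analytic hypoellipticity that is uniform in the transition from the contact case \cite{Tr,Ta} to the elliptic case. Its proof uses a complex deformation, a device known from the study of magnetic eigenfunctions \cite{Na,GRV}.

Write $t\square$ for the concentric dilate of $\square$, and let $\sigma_\square$ be the norm of $q(w,\cdot)$ on $S^1_0(3\square\times\R)$. Let $K^\epsilon\subset\mathbb C^3$ be the complex $\epsilon$-neighborhood of a cube $K$.

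\begin{lemma}\label{analytic}
There are $\epsilon,C>0$ such that for every $w\in S^1(Y)$ there is a function $h$, holomorphic on the complex $\epsilon$-neighborhood of $\square\times\R$, with
$$
\|w-h\|_{S^1(\square\times\R)}\le C\sigma_\square,\qquad\sum_{K\subset\square\times\R}\sup_{K^\epsilon}|h|^2\le C\big(\|w\|^2_{L^2(3\square\times\R)}+\sigma_\square^2\big).
$$
\end{lemma}

\begin{proof}
A Fourier transform in $y_3$ turns $A$ into the elliptic operators
$$
A_\tau=-\mathsf m^{-1}(\nabla+i\tau\mathsf a)\cdot\mathsf m\mathsf g(\nabla+i\tau\mathsf a)+\beta^2\tau^2\mathsf v-1,\qquad\mathsf a=\alpha y_1\,dy_2 .
$$
We write $q_\tau$ and $\|\cdot\|_\tau$ for the fibers of $q$ and of the $S^1$-norm. We shall use the magnetic lower bound
\begin{equation}\label{eq:magnetic}
\|(\nabla+i\tau\mathsf a)\phi\|^2\ge\Big|\tau\int{\rm curl}\,\mathsf a\;|\phi|^2\Big| ,
\end{equation}
valid for every real potential and every compactly supported $\phi$.

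\medskip
\noindent{\bf Step 1: Reduction to an exact solution.}
For $\phi\in H^1_0(2\square)$ we claim that
$$
\|\phi\|_\tau\le C\sup\{|q_\tau(\phi,\psi)|:\ \psi\in H^1_0(3\square),\ \|\psi\|_\tau\le1\}.
$$
For large $|\tau|$ the form $q_\tau$ is coercive, by \eqref{eq:magnetic} and $\max(\alpha,\beta)=1$. For bounded $\tau$ the operators range over a compact family. If the claim failed, we would obtain in the limit a nonzero solution of an analytic elliptic equation in $3\square$ that vanishes outside $2\square$. This is impossible.

By the theorems of Plancherel and Hahn--Banach, there is a $w_1\in S^1_0(3\square\times\R)$ with $\|w_1\|_{S^1}\le C\sigma_\square$ such that $h=w-w_1$ solves $Ah=0$ in $2\square\times\R$. Let $f=\hat h(\cdot,\tau)$, so that $A_\tau f=0$ in $2\square$. Below, $\|f\|$ is the norm in $L^2(2\square)$.

\medskip
\noindent{\bf Step 2: Holomorphic extension.}
The function $e^{i\tau y_3+\tau t}f(y')$ is annihilated by $A-\partial_3^2-\partial_t^2$. This operator is uniformly elliptic, with uniformly analytic coefficients. By the interior analytic estimates \cite{MN}, $f$ extends holomorphically to a fixed complex neighborhood of $\frac74\square$, and there
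\begin{equation}\label{eq:growth}
|f|\le Ce^{C|\tau|}\|f\| .
\end{equation}

\noindent{\bf Step 3: Exponential decay.}
We claim that
\begin{equation}\label{eq:decay}
\|f\|_{L^2(\frac32\square)}\le Ce^{-c|\tau|}\|f\| .
\end{equation}
We may assume that $|\tau|$ is large. Take $\varphi\in C_c^\infty(\frac74\square)$ equal to $1$ on $\frac32\square$. If $\beta=1$, then \eqref{eq:decay} is the usual Agmon estimate with the weight $e^{c|\tau|\varphi}$.

Let $\alpha=1$. For a small real number $s$, consider the deformation
$$
\kappa(y')=y'+is(\partial_2\varphi,-\partial_1\varphi).
$$
By the chain rule, $f\circ\kappa$ solves an equation of the same form as $f$. Its coefficients are $(\mathsf m\circ\kappa)\det\kappa'$, $(\kappa')^{-1}(\mathsf g\circ\kappa)(\kappa')^{-T}$ and $\mathsf v\circ\kappa$. These are complex perturbations of size $O(s)$ of the original ones. The new potential is
$$
\kappa^*\mathsf a=\tilde{\mathsf a}+is\,d(\varphi-y_1\partial_1\varphi),\qquad\tilde{\mathsf a}=y_1\,dy_2+s^2\,\partial_2\varphi\,d(\partial_1\varphi).
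$$
Its imaginary part is exact. Hence
$$
\tilde f=e^{-s\tau(\varphi-y_1\partial_1\varphi)}f\circ\kappa
$$
solves the perturbed equation with the real potential $\tilde{\mathsf a}$, and ${\rm curl}\,\tilde{\mathsf a}=1+O(s^2)$.

Fix $|s|$ small and choose its sign so that $s\tau<0$. Let $\chi\in C_c^\infty(2\square)$ equal $1$ on $\frac74\square$. Test the equation, in divergence form, with $\chi^2\overline{\tilde f}$ and take real parts. This gives
$$
\|(\nabla+i\tau\tilde{\mathsf a})(\chi\tilde f)\|^2\le C\|\chi\tilde f\|^2+C\|\tilde f\,\nabla\chi\|^2 .
$$
By \eqref{eq:magnetic} the left side is at least $\frac12|\tau|\,\|\chi\tilde f\|^2$. Since $\tilde f=f$ on $\supp\nabla\chi$ and $\tilde f=e^{|s\tau|}f$ on $\frac32\square$, we obtain \eqref{eq:decay}.

\medskip
\noindent{\bf Step 4: Conclusion.}
Elliptic estimates lose only a power of $|\tau|$, so \eqref{eq:decay} holds pointwise on $\frac54\square$ with a smaller $c$. Combine this with \eqref{eq:growth} by the two-constants theorem on complex lines with real directions. We get $|f|\le Ce^{-c|\tau|}\|f\|$ on a fixed complex neighborhood of $\square$.

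By Plancherel's theorem, $h$ therefore extends holomorphically to a fixed complex neighborhood of $\square\times\R$. Its $L^2$-norm there is at most $C\|h\|_{L^2(2\square\times\R)}$. The mean value inequality finishes the proof.
\end{proof}

\subsection{Propagation of smallness in a cube}~\\
We use two facts about a function $h$ that is holomorphic on $K^\epsilon$ and satisfies $\sup_{K^\epsilon}|h|\le e^k\sup_K|h|$ with $k\ge2$. First,
\begin{equation}\label{eq:markov}
\sup_K|\nabla h|\le Ck^2\sup_K|h| .
\end{equation}
Indeed, by Bernstein's approximation theorem, $h$ is within $\sup_K|h|$ in $C^1(K)$ of a polynomial of degree at most $Ck$, to which Markov's inequality applies. Second, for measurable $E\subset K$,
\begin{equation}\label{eq:remez}
\sup_K|h|\le(C/|E|)^{Ck}\sup_E|h| .
\end{equation}
This is a Remez-type inequality, as in \cite{Ko}. To prove it, take a chord of $K$ through a maximum point of $|h|$ that meets $E$ in a set of length at least $c|E|$. By Jensen's formula and Harnack's inequality, $h$ is on this chord the product of a polynomial of degree at most $Ck$ and a function whose modulus varies by a factor at most $e^{Ck}$. Then apply Remez's inequality to the polynomial.

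\begin{lemma}\label{cube}
Let $w$ be as in Proposition~\ref{rigidity}, let $K$ be a cube, and let $h$ be holomorphic on $K^\epsilon$. For every $k\ge2$,
$$
\|w\|_{L^2(K)}\le k^{Ck}\|w-h\|_{S^1(K)}+Ce^{-k}\sup_{K^\epsilon}|h| .
$$
\end{lemma}

\begin{proof}
We may assume that $K$ meets $\Omega$. Put $\varrho=\|w-h\|_{S^1(K)}$ and $s=\sup_K|h|$. It suffices to show that $s\le k^{Ck}\varrho$ when $s>e^{-k}\sup_{K^\epsilon}|h|$.

By \eqref{eq:markov}, $|h|\ge s/2$ on a Euclidean ball of radius $ck^{-2}$ in $K$. Let $\chi$ be a standard cutoff function for this ball. Then $\|\chi h\|\ge ck^{-3}s$. If $\varrho\ge\frac12\|\chi h\|$, we are done.

Otherwise $\chi w$ has level $Ck^4$. Since the $u_i$ have disjoint supports, some $\chi u_i$ has level $Ck^4$ as well. By Proposition~\ref{fk}, this $u_i$ is nonzero on a subset of $K$ of measure at least $ck^{-8}$. The same is then true of the member selected for $K$. Hence $w$ vanishes on a subset of $K$ of that measure. On half of this subset we have $|h|\le Ck^4\varrho$, and \eqref{eq:remez} gives $s\le k^{Ck}\varrho$.
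\end{proof}

We combine Lemmas~\ref{analytic} and~\ref{cube} and sum the squares over all cubes in $\mathcal T_j$. The columns $3\square\times\R$ have bounded overlap, so $\sum\sigma_\square^2\le C\sigma(w)^2$. We obtain, for $0\le j<J$ and all $k\ge2$,
\begin{equation}\label{eq:step}
\|w\|_{L^2(\mathcal T_j)}\le k^{C_Lk}\,\sigma(w)+e^{C_L-k}\,\|w\|_{L^2(\mathcal T_{j+1})} .
\end{equation}

\subsection{Observation from the tubes}~\\
The next estimate is crude, but it holds across the singular set. It is a quantitative Holmgren theorem in the spirit of John \cite{Jo}. For sharp estimates of this kind on compact analytic manifolds, see \cite{LL}.

\begin{lemma}\label{observe}
There is an integer $n=n(p,r)$ such that, for large $R$ and all $w\in S^1(Y)$,
$$
\|w\|_{L^2(Y)}\le e^{R^n}\big(\|w\|_{L^2(\mathcal T_0)}+\sigma(w)\big).
$$
\end{lemma}

\begin{proof}
Let $f=\mathbf 1(-\Delta\le2)w$. This function is smooth. By the spectral theorem,
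\begin{equation}\label{eq:cutoff}
\|w-f\|+\|Af\|\le C\sigma(w),\qquad\|f\|_{S^1}\le2\|f\| .
\end{equation}
We work in one of the charts $x$. Fix $a$ such that $\Sigma=[-a,a]^2$ contains $B'(o',R)$. Let $\omega$ be a disc of fixed radius about $x_*$ with $\omega\times\R\subset\mathcal T_0$. Let $\chi=\chi(x_2)$ be a cutoff function equal to $1$ for $|x_2|\le a+2b+1$, where the constant $b$ is chosen in Step~3. Finally, let $\Sigma^*$ be a sufficiently large fixed square.

\medskip
\noindent{\bf Step 1: Smoothing.}
Let $\epsilon$ be the subelliptic exponent for $\KK$ and put $\Lambda=R^{2/\epsilon}$. Let $\Gamma$ be the Fourier multiplier $\mathbf 1_{|\tau|\le\Lambda}\,e^{-\xi_2^2/(4\Lambda^2)}$, where $\tau$ is dual to $x_3$. The subelliptic estimate for the fields $RX_j$ is invariant under translation in $x_3$, so
\begin{equation}\label{eq:smoothing}
\|f-\Gamma(\chi f)\|_{L^2(\Sigma\times\R)}\le C\Lambda^{-\epsilon}R\,\|f\|_{S^1(\Sigma^*\times\R)}=\frac CR\|f\|_{S^1(\Sigma^*\times\R)} .
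\end{equation}
Fix $|\tau|\le\Lambda$, write $g=\hat f(\cdot,\tau)$, and let $P$ be the fiber of $R^2A$. Its coefficients are polynomials. Its principal part depends only on $x_1$, and the coefficient of $\partial_1^2$ is a constant bounded away from zero. On bounded complex sets, the coefficients of order one and zero are $O(\Lambda)$ and $O(\Lambda^2)$, respectively.

\medskip
\noindent{\bf Step 2: From the disc to a strip.}
For small fixed $c$, the operator $P$ is uniformly elliptic on a fixed neighborhood of $\Pi=\{|x_1-x_{*1}|\le c\}\times\supp\chi$. The elliptic Carleman estimate \cite[Section~8.3]{Ho1} with parameter $s\ge C\Lambda^2$ absorbs the lower order terms. Applied along a finite chain of discs, it gives the usual inequality
\begin{equation}\label{eq:carleman}
\|g\|_{L^2(\Pi)}\le e^{Cs}\big(\|g\|_{L^2(\omega)}+\|Pg\|_{L^2(\Sigma^*)}\big)+e^{-s}\|g\|_{L^2(\Sigma^*)} .
\end{equation}

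\noindent{\bf Step 3: From the strip to the square.}
Fix $x'\in\Sigma$. In the variable $t=(t_1,t_2)$, solve
$$
{}^tP\psi=0,\qquad\psi|_{t_1=x_1}=0,\qquad\partial_1\psi|_{t_1=x_1}=e^{-\Lambda^2(t_2-x_2)^2}.
$$
The vector $\Psi=(\partial_1\psi,\partial_2\psi,\Lambda\psi)$ satisfies a system $\partial_1\Psi=M_1(t_1)\partial_2\Psi+M_0(t)\Psi$. For $|t_1|\le a$ we have $|M_1|\le C'$, and $|M_0|\le C\Lambda$ for $t_2$ in a bounded complex set.

We solve this system by Picard iteration, using Cauchy's inequality on $j$ nested discs in $t_2$ of radius at most $b$. The $j$-th term is bounded by
$$
\frac{(2a)^j}{j!}\Big(\frac{C'j}b+C\Lambda\Big)^j\sup_{|z-t_2|\le b}\big|e^{-\Lambda^2(z-x_2)^2}\big| .
$$
With $b=8eaC'$, the factors in front of the supremum have sum at most $e^{C\Lambda}$. Thus $|\Psi|\le e^{C\Lambda^2}$ on $[-a,a]\times\supp\chi$, and $|\Psi|\le e^{C\Lambda-\Lambda^2}$ on $[-a,a]\times\supp\chi'$.

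Suppose that $x_1\ge x_{*1}$; the other case is symmetric. Let $\theta(t_1)$ increase from $0$ to $1$ in $[x_{*1}-c,x_{*1}-c/2]$. Apply Green's formula to $g$ and $\theta\chi\psi$ on $\{t_1<x_1\}$. Up to a constant that is bounded above and below, the boundary term is
$$
\int e^{-\Lambda^2(t_2-x_2)^2}\chi(t_2)g(x_1,t_2)\,dt_2=\frac{\sqrt\pi}{\Lambda}\,\Gamma(\chi g)(x').
$$
The function ${}^tP(\theta\chi\psi)$ is supported in $\Pi\cup\{t_2\in\supp\chi'\}$. Hence, for large $R$,
$$
|\Gamma(\chi g)(x')|\le e^{C\Lambda^2}\big(\|g\|_{L^2(\Pi)}+\|Pg\|_{L^2(\Sigma^*)}\big)+e^{-\Lambda^2/2}\|g\|_{L^2(\Sigma^*)} .
$$

\noindent{\bf Step 4: Summation.}
Insert \eqref{eq:carleman} with $s$ a large multiple of $\Lambda^2$. Then integrate in $\tau$ and use \eqref{eq:smoothing}. This gives
$$
\|f\|_{L^2(\Sigma\times\R)}\le e^{C\Lambda^2}\big(\|f\|_{L^2(\omega\times\R)}+\|Af\|_{L^2(\Sigma^*\times\R)}\big)+\frac CR\|f\|_{S^1(\Sigma^*\times\R)} .
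$$
The sets $\Sigma\times\R$ from the different charts cover $Y$. The sets $\Sigma^*\times\R$ have bounded overlap, because $Y'$ is doubling. Sum the squares, and use \eqref{eq:cutoff} to absorb the last term and to return to $w$.
\end{proof}

\subsection{Proof of Proposition \ref{rigidity}}~\\
Iterate \eqref{eq:step} with $k=k_j=(j+2)^n$, where $n$ comes from Lemma~\ref{observe}. Put $s_j=\sum_{i<j}(k_i-C_L)$. Then
$$
\|w\|_{L^2(\mathcal T_0)}\le\Big(\sum_{j\ge0}k_j^{C_Lk_j}e^{-s_j}\Big)\sigma(w)+e^{-s_J}\|w\|_{L^2(Y)} .
$$
We have $s_j\sim j^{n+1}/(n+1)$, while $k_j\log k_j=O(j^n\log j)$. So the series converges, and its sum does not depend on $R$.

Since $J\ge\rho R/(4L)$, we have $e^{R^n-s_J}\le\frac12$ for $R\ge R_0(L)$. Lemma~\ref{observe} then lets us absorb the last term, which proves the first inequality. The second follows from the first and the same lemma. \qed

\section{Proof of Theorem \ref{model}}\label{s:end}

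Let $c_0$ and $\delta_0$ be as in Lemma~\ref{gain}. The parameters will be fixed in the order $L$, $\ell'$, $\ell$, $R$, $\delta$, with $\delta\le\delta_0/2$.

Let $u_1,\dots,u_\nu$ be a packing of level $1+\delta$ in $\Omega$. We replace each $u_i$ by a minimizer of the Rayleigh quotient among the functions in $S^1_0(\Omega)$ that vanish a.e.\ on $\{u_i=0\}$. Testing the Euler--Lagrange equation with $\chi^2u_i$ gives
\begin{equation}\label{eq:ims}
Q[\chi u_i]\le(1+\delta)\|\chi u_i\|^2+\|u_iX\chi\|^2
\end{equation}
for every Lipschitz function $\chi$.

\medskip
\noindent{\bf Step 1: Counting.}
On the axis $\{y'=0\}$ of each tube, mark a maximal $R$-separated set of points. Horizontal curves lift from $Y'$ to $Y$, so every point of $Y$ is within $3R$ of a marked point. For a point of a tube, the marked point can be taken on the axis of that tube. Call a marked point \emph{active} if it is within $4R$ of $\Omega$, and set
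$$
\mathcal M=\sum_{z\ {\rm active}}\frac{\mu(B(z,R))}{\mu_{T(z)}},
$$
where $T(z)$ is the tube containing $z$. By \eqref{eq:normal}, each term is bounded below. We record three estimates, valid for large $R$.

(a) We have $\nu\le C(R)\,\mathcal M$. Indeed, by Lemma~\ref{localize} each $u_i$ can be localized, at a fixed level $C$, to some $B(z,4R)$ with $z$ active. And $\PP(B(z,4R),C)\le C(R)$ by Lemma~\ref{semicont} and the compactness of $\KK$.

(b) At most $CL^{-3}\mathcal M$ indices are selected. Indeed, a cube in a tube $T$ has measure at least $cL^3\mu_T$. If it meets $\Omega$, it lies in $B(z,4R)$ for an active point $z\in T$. Now use doubling.

(c) There is a fixed $c_*\le\frac12$ such that $B(z,c_*R)\subset\{|y'|_\infty<\rho R/4\}$ for every marked point $z$. These balls are disjoint and lie in $\mathcal T_0$. For each active $z$, choose a maximal disjoint family of balls of radius $\ell$ with centers in $B(z,c_*R/2)$. By doubling, their total measure is at least $c\,\mu(B(z,R))$. Lemma~\ref{gain} provides a pair $F\subset F'$ in each of them, and
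$$
\sum_{(F,F')}\big(N(F,1-\delta_0)-\PP(F',1+\delta_0)\big)\ge2c_1\mathcal M .
$$
Here $c_1>0$ does not depend on $L$, $\ell'$, $\ell$ or $R$.

We fix $L$ so large that the bound in (b) is at most $c_1\mathcal M$. This fixes $C_1=C_1(L)$.

\medskip
\noindent{\bf Step 2: Discarding members of the packing.}
For each pair $(F,F')$, choose $\chi_F$ with compact support in $F'$, equal to $1$ on $F$, and with $|X\chi_F|\le2/\ell'$. We discard all selected indices. We also discard every $i$ for which some $\chi_Fu_i$ has level $1+\delta_0$. Each pair accounts for at most $\PP(F',1+\delta_0)$ such indices.

Let $W$ be the span of the remaining $u_i$. Let $V$ be the span of the Dirichlet eigenfunctions of the sets $F$ with eigenvalue below $1-\delta_0$. By Step~1,
\begin{equation}\label{eq:dim}
\dim V+\dim W\ge\nu+c_1\mathcal M\ge\Big(1+\frac{c_1}{C(R)}\Big)\nu .
\end{equation}

For a remaining index we have $Q[\chi_Fu_i]\ge(1+\delta_0)\|\chi_Fu_i\|^2$. Together with \eqref{eq:ims}, this gives
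$$
\|u_i\|_{S^1(F)}\le\frac C{\ell'}\|u_i\|_{L^2(F')} .
$$
By orthogonality, the same bound holds for every $w\in W$. The sets $F'$ are disjoint and lie in $\mathcal T_0$. So Proposition~\ref{rigidity} yields
\begin{equation}\label{eq:cross}
|q(v,w)|\le\frac{CC_1}{\ell'}\,\|v\|_{S^1}\,\sigma(w),\qquad v\in V,\ w\in W .
\end{equation}

Put $s=\delta_0/100$, and fix $\ell'$ so large that $CC_1/\ell'\le s$. Take $\ell$ from Lemma~\ref{gain}, and then fix $R$ large enough for all the preceding statements. Finally, choose $\delta$ with $\delta\,C_2(L,R)^2\le s/2$. By Proposition~\ref{rigidity} again,
\begin{equation}\label{eq:diag}
q[w]\le\delta\|w\|^2\le\tfrac s2\,\sigma(w)^2,\qquad q[v]\le-\tfrac{\delta_0}2\|v\|_{S^1}^2=-50s\|v\|_{S^1}^2 .
\end{equation}

\noindent{\bf Step 3: The trial space.}
For $w\in W$, take the element of $S^1(Y)$ that represents the functional $q(w,\cdot)$. Multiply it by $(1-d(\cdot,\Omega))_+$ and call the result $\psi_w$. It depends linearly on $w$. Since $w$ vanishes outside $\Omega$,
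$$
q(w,\psi_w)=\sigma(w)^2,\qquad\|\psi_w\|_{S^1}\le2\sigma(w).
$$
Expanding, and using \eqref{eq:cross} and \eqref{eq:diag}, we find
\begin{align*}
q[v+w-s\psi_w]&\le-50s\|v\|_{S^1}^2+6s\|v\|_{S^1}\sigma(w)+\big(\tfrac s2-2s+4s^2\big)\sigma(w)^2\\
&\le-s\big(50\|v\|_{S^1}^2-6\|v\|_{S^1}\sigma(w)+\sigma(w)^2\big).
\end{align*}
This is negative unless $v=0$ and $\sigma(w)=0$, and the latter forces $w=0$.

The functions $v+w-s\psi_w$ lie in $S^1_0(\Omega_{6R})$. They form a space of dimension $\dim V+\dim W$ on which $q$ is negative definite. By \eqref{eq:dim},
$$
N(\Omega_{6R},1)\ge\Big(1+\frac{c_1}{C(R)}\Big)\nu .
$$
This proves Theorem~\ref{model} with $\ell_1=6R$, and completes the proof of Theorem~\ref{main}. \qed

\section{A basic example}\label{s:example}

We prove Proposition~\ref{example}. On $(\R/2\pi\mathbb Z)^3$, with Lebesgue measure and an integer $m\ge2$, take
$$
X_1=\partial_1,\qquad X_2=\partial_2,\qquad X_3=a^m\partial_3,\qquad a=4\sin^2\frac{x_1}2+4\sin^2\frac{x_2}2 .
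$$
The step is $2m+1$. The spectrum consists of the eigenvalues $E_j(n)$ of the operators $-\partial_1^2-\partial_2^2+n^2a^{2m}$ on $\mathbb T^2$, for $n\in\mathbb Z$. Let $s=m+\frac12$, and let $e_1<e_2\le\dots$ be the eigenvalues of $-\partial_1^2-\partial_2^2+|x'|^{4m}$ on $\R^2$. Scaling at the origin gives $E_j(n)\sim|n|^{1/s}e_j$ for fixed $j$.

By Neumann bracketing on squares of side about $\lambda^{-1/2}$, for $n\ne0$ at most $C(1+\lambda^{1+1/(2m)}|n|^{-1/m})$ of the $E_j(n)$ are below $\lambda$. So the modes $|n|\le\epsilon\lambda^s$ contribute $O(\epsilon^{1-1/m}\lambda^s+\lambda)$ eigenvalues, and for the other modes only boundedly many $j$ matter. It follows that
$$
N(\mathbb T^3,\lambda)\sim2\lambda^s\sum_je_j^{-s}.
$$
For $n\ge1$, the positive ground state multiplied by $\cos nx_3$ has eigenvalue $E_1(n)$ and $2n$ nodal domains. Hence
$$
\limsup_{k\to\infty}\frac{\nu_k}k\ge\Big(\sum_j(e_1/e_j)^{m+1/2}\Big)^{-1}.
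$$
As $m\to\infty$, the $e_j$ converge to the Dirichlet eigenvalues of the unit disc, the first of which is simple. Moreover $e_j\ge c\sqrt j$ uniformly in $m$, because $|x'|^{4m}\ge|x'|^2-1$. So the sum tends to $1$. \qed

\end{document}
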